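# Rigidity equals deletion singularity for perturbed lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres and Sly conjectured that a lattice with i.i.d. perturbations is number rigid if and only if the deletion of one point can be detected. In particular, they conjectured that their two critical parameters for Gaussian perturbations coincide. We prove the conjecture in every dimension, with no assumption on the perturbation law. We also determine which combinations of insertion and deletion tolerance occur for perturbed lattices, answering a question of Holroyd and Soo. Finally, we show that the critical Gaussian variance is asymptotic to $1/(8\log d)$.

## 1. Introduction

Let $(Y_x)_{x\in\mathbb Z^d}$ be i.i.d. in $\mathbb R^d$ with law $\mu$, and put $X_x=x+Y_x$. The *perturbed lattice* is the point process $\Pi=\sum_x\delta_{X_x}$. Absolute continuity ($\ll$) and singularity ($\perp$) of random objects refer to their laws. Following [GP, HS, PS], a point process $\Pi$ is

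- *rigid* if, for every ball $B$, the count $\Pi(B)$ is a.s. a measurable function of $\Pi|_{B^c}$;
- *deletion singular* if $\Pi-\delta_z\perp\Pi$ for every random point $z$ of $\Pi$, and *$k$-deletion singular* if the same holds whenever $k$ points are deleted;
- *deletion tolerant* if $\Pi-\delta_z\ll\Pi$ for every random point $z$ of $\Pi$;
- *insertion tolerant* if $\Pi+\delta_U\ll\Pi$ whenever $U$ is independent of $\Pi$ and uniform on a Borel set of finite positive volume.

### Previous results

Holroyd and Soo [HS] showed that if $d\le2$ and $\mathbb E|Y_0|^d<\infty$, then $\Pi$ is neither insertion nor deletion tolerant. They asked which combinations of the two properties are possible for perturbed lattices [HS, Question 1].

Peres and Sly [PS] proved the following.

1. If $\mu$ has an everywhere positive density, then rigidity is equivalent to $k$-deletion singularity for *all* $k$ simultaneously. For such $\mu$, insertion and deletion tolerance are equivalent.
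2. If $\mu$ has density $c\,(1\wedge|u|^{-\alpha})$ with $d<\alpha<2d$, then $\Pi$ is insertion and deletion tolerant.
3. For $\mu=N(0,\sigma^2I)$ and $d\ge3$, there are thresholds $0<\sigma_r(d)\le\sigma_c(d)<\infty$. The process is rigid for $\sigma<\sigma_r$ and not rigid for $\sigma>\sigma_r$. It is deletion singular for $\sigma<\sigma_c$ and deletion tolerant for $\sigma>\sigma_c$.

They then wrote:

> "We conjecture that in fact $\sigma_c=\sigma_r$ and that for all i.i.d. perturbations, the perturbed lattice is rigid if and only if the perturbed lattice is deletion singular."

They also showed that the equivalence can fail without independence: a union of two correlated Gaussian perturbed lattices can be deletion singular and not rigid. As for the size of the thresholds, their proofs give rigidity only when $\sigma=O(1/d)$, and tolerance only when $\sigma^{-2}<\log d$.

Later work treats uniform perturbations in $d\ge4$ [A] and gives sufficient conditions for related processes on the line [DG, D]. In [DG, D], "deletion singular" means $k$-deletion singular for all $k$. The equivalence quoted in [DG] is therefore item 1, and not the conjecture.

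### New results

**Theorem 1.**

(a) Let $(X_i)_{i\in I}$ be a countably infinite family of independent random points of $\mathbb R^d$ such that $\Pi=\sum_i\delta_{X_i}$ is a.s. locally finite. Then $\Pi$ is rigid if and only if it is deletion singular. In particular, this holds for every perturbed lattice, and $\sigma_r(d)=\sigma_c(d)$ for all $d\ge3$.

(b) For a perturbed lattice and any one fixed $k\ge1$, rigidity is equivalent to $k$-deletion singularity.

For the next theorem, let $a$ be the density of the absolutely continuous part of $\mu$. Consider two conditions:

- **(D)** $\sum_x\mathbb P(X_x\in A)=\infty$ for every Borel set $A$ with $\mu(A)=1$.
- **(I)** For Lebesgue-a.e. $u$, we have $a(u-x)>0$ for infinitely many $x\in\mathbb Z^d$.

**Theorem 2.** Let $\Pi$ be a perturbed lattice with arbitrary $\mu$.

(a) $\Pi$ is deletion tolerant if and only if it is not rigid and (D) holds.

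(b) $\Pi$ is insertion tolerant if and only if it is not rigid and (I) holds.

(c) Insertion tolerance implies deletion tolerance. The three remaining combinations (both, neither, deletion only) occur in every dimension.

**Theorem 3.** There is a constant $C$ such that, for all $d\ge3$,
$$8\log d-4\log\log d-C\ \le\ \sigma_c(d)^{-2}\ \le\ 8\log(4d).$$

We do not decide whether rigidity holds at $\sigma=\sigma_c$.

### Method

Our product formula resembles one in the approach of Gouet, Lafuente, López and Sanz [GLLS] to $\delta$-records in the linear drift model, which builds on Ballerini and Resnick [BR]. That model adds a trend $cn$ to i.i.d. noise, so its two-sided version is a one-dimensional perturbed lattice. Their key step is to fix the observation of interest and integrate out all the others. For noise with distribution function $F$, this gives the asymptotic $\delta$-record probability as
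$$\int\prod_{i\ge1}F(x+ci-\delta)\,dF(x).$$
They decide its positivity from a series of one-point probabilities. They then use stationarity of the two-sided model to pass from positive probability to almost sure statements.

We fix all the points in a window at once and integrate out the rest. The likelihood becomes a sum of infinite products, indexed by matchings between points and labels. Switching two matchings along an alternating path, as Heilmann and Lieb did for monomer–dimer systems [HL], gives an inequality that does not depend on the window. This proves the conjecture. A series criterion and a stationarity step also appear in Theorem 2.

## 2. The product formula

In Sections 2–4 we work in the setting of Theorem 1(a). Let $\mu_i$ be the law of $X_i$ and let $\lambda=\sum_i\mu_i$. By the second Borel–Cantelli lemma, $\lambda$ is finite on bounded sets. Choose densities $g_i=d\mu_i/d\lambda$ with $g_i\geq 0$ and $\sum_ig_i\le1$ everywhere.

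The letters $S,T$ denote finite subsets of $I$. Put $\Pi_S=\sum_{i\notin S}\delta_{X_i}$, let $Q_S$ be its law, and let $Q=Q_\varnothing$. We omit braces around singletons.

Fix numbers $c_S>0$ with sum $1$, and define
$$M=\sum_Sc_SQ_S,\qquad f_S=\frac{dQ_S}{dM}\le\frac1{c_S}.$$
Then $Q_S\perp Q_T$ if and only if $f_Sf_T=0$ $M$-a.e. Also, $Q_S\ll Q_T$ if and only if $f_T(\Pi_S)>0$ a.s.

Let $W$ be a ball and put $q_i=\mathbb P(X_i\notin W)$. Write $[n]=\{1,\dots,n\}$. For $p\in W^n$ and an injection $\varphi:[n]\to I\setminus S$, define
$$w_S(\varphi)=\prod_{k=1}^ng_{\varphi(k)}(p_k)\prod_{i\notin S\cup\operatorname{ran}\varphi}q_i,\qquad Z_S(p)=\sum_\varphi w_S(\varphi).$$
The function $Z_S$ is symmetric and at most $1$. We regard it as a function of the configuration $\sum_k\delta_{p_k}$. Let $\Lambda_W$ be the measure on finite configurations in $W$ induced by $\sum_{n\ge0}(\lambda|_W)^{\otimes n}/n!$.

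**Lemma 2.1.** The law of $\Pi_S|_W$ has density $Z_S$ with respect to $\Lambda_W$. Put $Z=\sum_Tc_TZ_T$. Along a sequence of balls $W\uparrow\mathbb R^d$,
$$\frac{Z_S(\omega|_W)}{Z(\omega|_W)}\longrightarrow f_S(\omega)\quad\text{for $M$-a.e. }\omega. \tag{1}$$

*Proof.* The set $\{i\notin S:X_i\in W\}$ is a.s. finite. On the event that it equals $J$, independence shows that the points $(X_i)_{i\in J}$ have joint sub-probability density
$$\prod_{i\in J}g_i(p_i)\prod_{i\notin S\cup J}q_i$$
with respect to $(\lambda|_W)^{\otimes J}$. Each $J$ of size $n$ is the range of $n!$ injections, so summing over $J$ gives the first claim.

The ratio in (1) is therefore the conditional expectation of $f_S$ under $M$ given $\omega|_W$. Martingale convergence gives (1). ∎

## 3. The exchange inequality

**Proposition 3.1.** For all finite $S,T\subset I$,
$$(|T|-|S|)\,f_Sf_T\ \le\sum_{x\in T\setminus S}f_{S\cup x}\,f_{T\setminus x}\qquad M\text{-a.e.} \tag{2}$$

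*Proof.* By (1), it suffices to prove (2) with $Z_\bullet(p)$ in place of $f_\bullet$, for fixed $W$ and $p\in W^n$. Consider injections $\varphi:[n]\to I\setminus S$ and $\psi:[n]\to I\setminus T$.

*Chains.* For $x\in T\setminus S$, define the *chain of $x$* as follows. Set $x_0=x$. If $x_{j-1}\in\operatorname{ran}\varphi$, put
$$k_j=\varphi^{-1}(x_{j-1}),\qquad x_j=\psi(k_j).$$
Stop at the first $m\ge0$ with $x_m\notin\operatorname{ran}\varphi$.

The map $\psi\circ\varphi^{-1}$ is injective on a finite set, and no element of $T\setminus S$ lies in its range. Hence every chain is finite and has no repetitions, and the chains of different $x$ are disjoint.

Call $x$ *good* if $x_m\notin S$. If $x$ is not good, then $m\ge1$, so $x_m\in\operatorname{ran}\psi$, and therefore $x_m\in S\setminus T$. By disjointness, the number of good $x$ is at least
$$|T\setminus S|-|S\setminus T|=|T|-|S|. \tag{3}$$

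*Switching.* For good $x$, obtain $(\varphi',\psi')$ from $(\varphi,\psi)$ by exchanging the values of the two maps at $k_1,\dots,k_m$. If $m=0$, nothing changes. If $m\ge1$, the range of $\varphi$ loses $x$ and gains $x_m$, while the range of $\psi$ loses $x_m$ and gains $x$.

In both cases $\varphi'$ is an injection avoiding $S\cup x$, and $\psi'$ is an injection avoiding $T\setminus x$. Moreover,
$$(S\cup x)\cup\operatorname{ran}\varphi'=(S\cup\operatorname{ran}\varphi)\sqcup\{x_m\},$$
$$\big((T\setminus x)\cup\operatorname{ran}\psi'\big)\sqcup\{x_m\}=T\cup\operatorname{ran}\psi .$$
Thus the factor $q_{x_m}$ moves from the first weight to the second. The product of all the $g$-factors is unchanged. Hence
$$w_S(\varphi)\,w_T(\psi)=w_{S\cup x}(\varphi')\,w_{T\setminus x}(\psi').$$

For fixed $x$, the map $(\varphi,\psi)\mapsto(\varphi',\psi')$ is injective. Indeed, running the chain rule from $x$ for the pair $(\psi',\varphi')$ recovers $k_1,\dots,k_m$. Therefore
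$$\sum_{(\varphi,\psi):\ x\text{ good}}w_S(\varphi)w_T(\psi)\le Z_{S\cup x}(p)\,Z_{T\setminus x}(p).$$
Sum over $x\in T\setminus S$ and use (3). ∎

## 4. Proof of Theorem 1(a)

Suppose $\Pi$ is rigid. Let $B_n$ be the ball of radius $n$ about the origin, and choose measurable functions $N_n$ with $\Pi(B_n)=N_n(\Pi|_{B_n^c})$ a.s. The set
$$R=\{\omega:\ \omega(B_n)=N_n(\omega|_{B_n^c})\text{ for all }n\}$$
has $Q(R)=1$. Deleting $k\ge1$ points from a configuration in $R$ gives a configuration outside $R$, as one sees by taking $B_n$ to contain those points. The same holds for adding a point. So $\Pi$ is $k$-deletion singular for every $k$, and it is neither deletion nor insertion tolerant. This standard argument applies to any point process.

Now suppose that rigidity fails for a ball $B$. Consider the measures
$$m_k=\mathbb P\big(\Pi|_{B^c}\in\cdot\,,\ \Pi(B)=k\big),\qquad k\ge0.$$
They are not pairwise singular. Otherwise they would be carried by disjoint measurable sets, and these sets would determine $\Pi(B)$ from $\Pi|_{B^c}$.

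On the event $\{i:X_i\in B\}=S$, we have $\Pi|_{B^c}=\Pi_S$. Hence $m_k\le\sum_{|S|=k}Q_S$. It follows that there are $S,T$ with $|S|<|T|$ and $M(f_Sf_T>0)>0$.

By (2), there is $x\in T\setminus S$ with $M(f_Sf_{S\cup x}>0)>0$. So some nonzero measure lies below both $Q_S$ and $Q_{S\cup x}$.

Apply the Markov kernel that adds an independent copy of $\sum_{i\in S}\delta_{X_i}$ to a configuration. It sends $Q_S$ to $Q$, and $Q_{S\cup x}$ to $Q_x$. So some nonzero measure lies below both $Q$ and $Q_x$. Thus $\Pi-\delta_{X_x}$ is not singular with respect to $\Pi$, and $\Pi$ is not deletion singular.

Finally, any $\sigma\in(\sigma_r,\sigma_c)$ would give a deletion singular perturbed lattice that is not rigid. Hence $\sigma_r=\sigma_c$. ∎

**Remark.** We count points with multiplicity, but the conjecture also holds if the perturbed lattice is read as a set. The two readings differ only when $\mu$ has atoms at $b$ and $b+v$ for some $v\in\mathbb Z^d\setminus0$.

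In that case, consider the event that $X_v=b+v$ and $X_x\ne b$ for all $x\ne0$. It has positive probability, because the numbers $\mu(\{b-x\})$ are summable and less than $1$. On this event, deleting $X_0$ when $X_0=b$ gives the same set as keeping $X_0$ when $X_0=b+v$. So the set process is not deletion singular, and hence it is not rigid either.

## 5. Tolerance

From now on $\Pi$ is a perturbed lattice.

**Lemma 5.1.** Let $S,T$ be finite and let $x\notin S$. Almost surely, $f_T(\Pi_S)>0$ if and only if there is $y\notin T$ with
$$f_{T\cup y}(\Pi_{S\cup x})>0\quad\text{and}\quad g_y(X_x)>0.$$

*Proof.* For a law $P$ on configurations, let $C_P$ be its reduced Campbell measure, defined by
$$\int F\,dC_P=\iint F(\omega-\delta_p,p)\,\omega(dp)\,P(d\omega).$$
By independence, $C_{Q_T}=\sum_{y\notin T}Q_{T\cup y}\otimes\mu_y$. With respect to $M\otimes\lambda$, this measure has density
$$h_T(\xi,p)=\sum_{y\notin T}f_{T\cup y}(\xi)\,g_y(p).$$
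So $C_M$ has density $h=\sum_Tc_Th_T$. This is finite a.e., because $C_M\{p\in W\}\le\lambda(W)$.

Since $Q_T=f_TM$, the definition also gives $dC_{Q_T}=f_T(\xi+\delta_p)\,dC_M$. Hence
$$h_T(\xi,p)=f_T(\xi+\delta_p)\,h(\xi,p)\qquad (M\otimes\lambda)\text{-a.e.}$$
The pair $(\Pi_{S\cup x},X_x)$ has density $f_{S\cup x}(\xi)g_x(p)\le h(\xi,p)/c_S$. So, almost surely, the identity holds at this pair with $0<h<\infty$. The lemma follows. ∎

**Lemma 5.2.** Let $E$ be an event of positive probability determined by $(Y_z)$, and let $E_x$ be its translate by $x$. Let $G_x$ be events determined by $Y_x$, with $\sum_x\mathbb P(G_x)=\infty$. Assume either that $E$ is determined by $(Y_z)_{z\ne0}$, or that every $G_x$ has probability $0$ or $1$. Then a.s. $E_x\cap G_x$ occurs for some $x\ne0$.

*Proof.* Let $\alpha=\mathbb P(E)$ and $0<\varepsilon<\alpha/4$. Choose an event $E'$ determined by a finite set $K$ of coordinates, with $\mathbb P(E\triangle E')<\varepsilon$. Under the first assumption, take $0\notin K$. Under either assumption, $G_x$ is independent of the pair $(E_x,E'_x)$.

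For finite $D\subset\mathbb Z^d\setminus0$, put
$$s=\sum_{x\in D}\mathbb P(G_x),\qquad N'=\sum_{x\in D}1_{G_x\cap E'_x},\qquad N''=\sum_{x\in D}1_{G_x\cap(E'_x\setminus E_x)}.$$
Then $\mathbb EN'\ge3\alpha s/4$ and $\mathbb EN''\le\varepsilon s$. Each summand of $N'$ is independent of all but at most $(|K|+1)^2$ summands, so $\operatorname{Var}N'\le(|K|+1)^2s$.

If no $E_x\cap G_x$ with $x\neq0$ occurs, then $N'=N''$. By the Chebyshev and Markov inequalities, this has probability at most
$$\mathbb P(N'<\alpha s/2)+\mathbb P(N''\ge\alpha s/2)\le\frac{16(|K|+1)^2}{\alpha^2s}+\frac{2\varepsilon}\alpha.$$
Let $s\to\infty$, and then let $\varepsilon\to0$. ∎

We apply this lemma to the events
$$E_x^+=\{f_x(\Pi)>0\},\qquad E_x^-=\{f_\varnothing(\Pi_x)>0\}.$$
Up to $Q_S$-null sets, $\{f_T>0\}$ is determined by the Lebesgue decomposition of $Q_S$ with respect to $Q_T$, so it does not depend on $M$. Hence $E_x^\pm$ is the translate of $E_0^\pm$ up to a null set. The event $E_0^-$ does not depend on $Y_0$.

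If $\Pi$ is not rigid, then Section 4 and translation invariance give $Q\not\perp Q_0$. In that case both $E_0^+$ and $E_0^-$ have positive probability.

### Proof of Theorem 1(b)

Rigidity implies $k$-deletion singularity by Section 4. Suppose $\Pi$ is not rigid. We show by induction that
$$Q\ll\sum_{|T|=k}Q_T\qquad\text{for every }k\ge1. \tag{4}$$
By Lemma 5.2, a.s. some $E_x^+$ occurs. This is (4) for $k=1$.

Assume (4) for $k$. Then a.s. $f_T(\Pi)>0$ for some $T$ of size $k$. Lemma 5.1 with $S=\varnothing$ gives $Q_x\ll\sum_{|T|=k+1}Q_T$ for every $x$. Combined with the case $k=1$, this gives (4) for $k+1$.

By (4), we have $Q\not\perp Q_T$ for some $T$ of size $k$. So $\Pi$ is not $k$-deletion singular. ∎

### Proof of Theorem 2(a)

The law of any $\Pi-\delta_z$ is at most $\sum_xQ_x$. By translation invariance, deletion tolerance is therefore equivalent to $Q_0\ll Q$.

*Necessity.* Non-rigidity is necessary by Section 4. Suppose (D) fails for a set $A$. Then $\Pi(A)<\infty$ a.s., and $\Pi_0(A)=\Pi(A)-1$ a.s. With positive probability, $\Pi_0(A)$ is below the essential infimum of $\Pi(A)$. So $Q_0\not\ll Q$.

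*Sufficiency.* The set $\{g_0>0\}$ has full $\mu$-measure. By (D), Lemma 5.2 applies to $E_x^-$ and $G_x=\{g_0(X_x)>0\}$. So a.s. there is $x\ne0$ with
$$f_\varnothing(\Pi_x)>0\quad\text{and}\quad g_0(X_x)>0.$$
Each step below holds a.s. simultaneously for the countably many choices of indices. Put $\xi=\Pi_{\{0,x\}}$, and note that $f_{\{0,x\}}(\xi)>0$ and $g_x(X_x)>0$.

First apply Lemma 5.1 to $\Pi_x=\xi+\delta_{X_0}$. It gives a site $y$ with $f_y(\xi)>0$.

Next apply (2) at $\xi$, with $S=\{y\}$ and $T=\{0,x\}$. The left side is positive, so $f_u(\xi)>0$ for some $u\in\{0,x\}$.

For either value of $u$, we have $g_u(X_x)>0$. Lemma 5.1, applied to $\Pi_0=\xi+\delta_{X_x}$, now gives $f_\varnothing(\Pi_0)>0$. This holds a.s., so $Q_0\ll Q$. ∎

### Proof of Theorem 2(b)

*Necessity.* Non-rigidity is necessary by Section 4. Suppose (I) fails. Then there are a finite set $F\subset\mathbb Z^d$ and a bounded Borel set $V$ of positive volume such that $a(u-y)=0$ for all $u\in V$ and $y\notin F$.

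Remove from $V$ a Lebesgue-null set carrying the singular parts of all the $\mu_y$. Then $\Pi(V)\le|F|$ a.s. After a uniform point of $V$ is added, the count in $V$ exceeds the essential supremum of $\Pi(V)$ with positive probability. So $\Pi$ is not insertion tolerant.

*Sufficiency.* Let $U$ be independent of $(Y_z)$ and have a density. Let $H$ be a set with $Q(H)=0$. For every $y$, the set $\{(\xi,u):\xi+\delta_u\in H\}$ is $(Q_y\otimes\mu_y)$-null.

The restriction of $Q$ to $\{f_y>0\}$ is absolutely continuous with respect to $Q_y$. The restriction of the law of $U$ to $\{a(\cdot-y)>0\}$ is absolutely continuous with respect to $\mu_y$. Therefore
$$\mathbb P\big(\Pi+\delta_U\in H,\ E_y^+,\ a(U-y)>0\big)=0\qquad\text{for every }y.$$
Condition on $U$. By (I) and Lemma 5.2, a.s. $E_y^+$ occurs for some $y$ with $a(U-y)>0$. Hence $\mathbb P(\Pi+\delta_U\in H)=0$. ∎

### Proof of Theorem 2(c)

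We show that (I) implies (D). Under (I), the periodic function $\rho(u)=\sum_xa(u-x)$ is positive a.e. If $\mu(A)=1$, then $A$ contains $\{a>0\}$ up to a Lebesgue-null set. Hence
$$\lambda(A)\ge\int_{\{a>0\}}\rho(u)\,du=\int_{[0,1)^d}\rho(u)\,\#\{z\in\mathbb Z^d:a(u+z)>0\}\,du=\infty.$$
By (a) and (b), insertion tolerance implies deletion tolerance. It remains to give the examples.

- *Neither.* Take $\mu$ uniform on a ball. Then (D) fails.
- *Both.* Take the heavy-tailed law in item 2 of the introduction [PS, Theorem 3.1].
- *Deletion only.* Take the image of that law under $\tau(u)=\lfloor u\rfloor+\frac12(u-\lfloor u\rfloor)$, defined coordinatewise. Since $\tau$ commutes with lattice translations, the new $\Pi$ and $\Pi_0$ are the images of the old ones. So $Q_0\ll Q$ persists. All points lie in $\mathbb Z^d+[0,\frac12)^d$, so (I) fails. ∎

## 6. The critical variance

We prove two criteria, valid for every $\mu$, and then apply them to Gaussians. Let
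$$\beta(v)=\int\sqrt{g_0g_v}\,d\lambda$$
be the Hellinger affinity between the laws of $Y_0$ and $Y_0+v$. An affinity of this kind also governs the recovery threshold for planted matchings with independent edge weights [DWXY].

**Proposition 6.1.** If $b:=\sum_{v\ne0}\beta(v)<1$, then $\Pi$ is rigid.

*Proof.* Use the chains of Section 3 with $S=\varnothing$ and $T=\{0\}$. Sort the pairs $(\varphi,\psi)$ according to the chain $x_0=0,x_1,\dots,x_m$ and the indices $k_1,\dots,k_m$. Put $\Gamma=\{x_0,\dots,x_m\}$.

Away from these indices, both $\varphi$ and $\psi$ are injections avoiding $\Gamma$. The only $q$-factor indexed by $\Gamma$ is $q_{x_m}$, which appears in $w_\varnothing(\varphi)$. Therefore
$$Z_\varnothing(p)Z_0(p)=\sum_{m=0}^n\ \sum_{x_1,\dots,x_m}\ \sum_{k_1,\dots,k_m}q_{x_m}\,Z_\Gamma(p')^2\prod_{j=1}^mg_{x_{j-1}}(p_{k_j})\,g_{x_j}(p_{k_j}).$$
Here $x_0,\dots,x_m$ are distinct, $k_1,\dots,k_m$ are distinct, and $p'$ is $p$ with the coordinates $k_1,\dots,k_m$ removed.

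Take square roots, use $\sqrt{\sum t_i}\le\sum\sqrt{t_i}$, and integrate against $\Lambda_W$. There are $n!/(n-m)!$ choices of the indices $k_j$, and $\int Z_\Gamma\,d\Lambda_W=1$ by Lemma 2.1. We obtain
$$\int\sqrt{Z_\varnothing Z_0}\,d\Lambda_W\le\sum_{m\ge0}\ \sum_{x_1,\dots,x_m}\sqrt{q_{x_m}}\ \prod_{j=1}^m\beta(x_j-x_{j-1}).$$

Let $W\uparrow\mathbb R^d$. Without the factors $\sqrt{q_{x_m}}$, the right side is at most $\sum_mb^m<\infty$. Each $q_x$ tends to $0$, so the right side tends to $0$ by dominated convergence. By (1) and bounded convergence, the left side tends to $\int\sqrt{f_\varnothing f_0}\,dM$.

Hence $Q\perp Q_0$, and by translation $Q\perp Q_x$ for all $x$. By Section 4, $\Pi$ is rigid. ∎

Let $\gamma,\gamma'$ be independent random walks from $0$, with steps uniform on $\{e_1,\dots,e_d\}$. Put
$$\theta_d=\mathbb P(\gamma_n=\gamma'_n\text{ for some }n\ge1),\qquad \kappa=\min_j\int\min(g_0,g_{e_j})\,d\lambda .$$

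**Proposition 6.2.** If $\kappa>\theta_d$, then $\Pi$ is not rigid.

The proof uses the averaging over paths from [PS, Proposition 2.1], but compares both $\Pi$ and $\Pi_0$ with a third process. Arai [A] used overlaps along oriented paths for uniform perturbations.

*Proof.* Let $\nu_j$ be the measure $\min(g_0,g_{e_j})\lambda$, normalized to have mass $1$. If $\zeta\sim\nu_j$, then the laws of both $\zeta$ and $\zeta-e_j$ are at most $\mu/\kappa$.

Given $\gamma$, with steps $\gamma_{n+1}-\gamma_n=e_{j_n}$, define a point process $\Xi$ as follows. Perturb the sites off $\gamma$ as usual. For each $n\ge0$, add a point $\gamma_n+\zeta_n$, where the $\zeta_n\sim\nu_{j_n}$ are independent. There are two ways to label the added points.

1. Assign $\gamma_n+\zeta_n$ to the site $\gamma_n$. Then $\Xi$ is the configuration $\Pi$ built from a modified perturbation field.
2. Assign it to $\gamma_{n+1}$, and give the site $0$ an unused perturbation with law $\mu$. Then $\Xi$ is the configuration $\Pi_0$ built from a modified field.

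In either case, given $\gamma$, the modified field has independent coordinates. Their densities $\ell_x^\gamma$ with respect to $\mu$ equal $1$ off $\gamma$ and are at most $1/\kappa$ on $\gamma$.

On a finite set $D$ of sites, the unconditional field has density $L_D=\mathbb E_\gamma\prod_{x\in D}\ell_x^\gamma$, and
$$\int L_D^2\,d\mu^{\otimes D}=\mathbb E_{\gamma,\gamma'}\prod_{x\in D}\int\ell_x^\gamma\ell_x^{\gamma'}\,d\mu\le\mathbb E\,\kappa^{-|\gamma\cap\gamma'|}.$$
The two walks can share a site only at equal times, so the Markov property gives $\mathbb P(|\gamma\cap\gamma'|>n)=\theta_d^n$. The bound is therefore finite.

As $D\uparrow\mathbb Z^d$, the densities $L_D$ form an $L^2$-bounded martingale. So each modified field is absolutely continuous with respect to $\mu^{\otimes\mathbb Z^d}$. Thus $\Xi\ll\Pi$ and $\Xi\ll\Pi_0$. It follows that $Q\not\perp Q_0$, so $\Pi$ is not rigid. ∎

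### Proof of Theorem 3

*Upper bound.* For $\mu=N(0,\sigma^2I)$ we have $\beta(v)=r^{|v|^2}$, where $r=e^{-1/(8\sigma^2)}$. Take $\sigma^{-2}=8\log(4d)$, so that $r=1/(4d)$. For $d\ge3$,
$$1+b=\Big(\sum_{n\in\mathbb Z}r^{n^2}\Big)^d\le\exp\frac{2dr}{1-r}\le e^{6/11}<2.$$
By Proposition 6.1, $\Pi$ is rigid. Hence $\sigma\le\sigma_r=\sigma_c$.

*Lower bound.* By adjusting $C$, we may assume that $d$ is large. We first bound $\theta_d$.

The sequence $u_n=\max_z\mathbb P(\gamma_n=z)$ is nonincreasing, and $\theta_d\le\sum_{n\ge1}u_n$. We have $u_1=1/d$, and $u_n\le n!/d^n\le2/d^2$ for $2\le n\le d$. Stirling's bounds give
$$u_{jd}=\frac{(jd)!}{(j!)^d\,d^{jd}}\le e\sqrt{jd}\,(2\pi j)^{-d/2}.$$
Therefore, for large $d$,
$$\theta_d\le\frac3d+d\sum_{j\ge1}u_{jd}\le\frac3d+O\big(d^{3/2}(2\pi)^{-d/2}\big)\le\frac4d.$$

Put $t=1/(2\sigma)$. For $t\ge1$ and an absolute constant $c>0$,
$$\kappa=2\,\mathbb P\big(N(0,1)>t\big)\ge c\,t^{-1}e^{-t^2/2}.$$
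Fix $C_0>0$ with $ce^{C_0}>4\sqrt2$, and choose $\sigma$ so that
$$t^2/2=\log d-\tfrac12\log\log d-C_0.$$
Then $1\le t\le\sqrt{2\log d}$ for large $d$, and so
$$\kappa\ge \frac{ce^{C_0}}{\sqrt2\,d}>\frac4d\ge\theta_d.$$
By Proposition 6.2, $\Pi$ is not rigid. Hence $\sigma\ge\sigma_r=\sigma_c$, that is,
$$\sigma_c^{-2}\ge4t^2=8\log d-4\log\log d-8C_0.\qquad∎$$
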